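\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\curl}{\operatorname{curl}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Infinitely many periodic solutions to a singular Lorentz force equation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boscaggin, Dambrosio and Papini proved that the Lorentz force equation
$$
\frac{d}{dt}\left(\frac{m\dot{x}}{\sqrt{1-|\dot{x}|^{2}/c^{2}}}\right) =
q \left(E(t,x) + \dot x \times B(t,x)\right), \qquad x \in \RR^3,
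$$
has infinitely many $T$-periodic solutions for a class of $T$-periodic fields with moving attractive singularities. We give a short proof of their theorem, based on the Ascoli-Arzel\`a theorem and the Brouwer degree in place of non-smooth critical point theory and the Lusternik-Schnirelmann category. The proof needs no assumption on the size or sign of the potentials away from the singularities, and it yields solutions of arbitrarily large action. It therefore applies to Li\'enard-Wiechert potentials and to the spatial relativistic Kepler problem under arbitrary periodic external potentials.
\end{abstract}

\section{Introduction}

A relativistic particle of mass $m$ and charge $q$, placed in a given electromagnetic field, moves according to the equation
\begin{equation}\label{eq:intro}
\frac{d}{dt}\left(\frac{m\dot{x}}{\sqrt{1-|\dot{x}|^{2}/c^{2}}}\right) =
q \left(E(t,x) + \dot x \times B(t,x)\right), \qquad x \in \RR^3.
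\end{equation}
Here $c$ denotes the speed of light, and the fields derive from a scalar potential $V$ and a vector potential $A$:
\begin{equation}\label{eq:fields}
E = - \nabla_x V - \partial_t A, \qquad B = \curl_x A.
\end{equation}
When $q/m=1$ and the potentials are $T$-periodic in time, the action of a $T$-periodic path is
\begin{equation}\label{eq:action}
I(x)=\int_{0}^{T} c^2 \left( 1 - \sqrt{ 1 - \frac{|\dot x|^2}{c^2}}\right) dt+
\int_{0}^{T} \big( - V(t,x)+ A(t,x) \cdot \dot x \big) \, dt.
\end{equation}
This functional is defined only for $|\dot x|\le c$ and is not differentiable. Arcoya, Bereanu and Torres \cite{ABT19,ABT20} studied it, for regular potentials, within Szulkin's non-smooth critical point theory \cite{Sz86}. The more recent works \cite{BP26,GL26} combine that theory with the Ekeland-Lasry regularization in $H^1$, which requires the action to be convex up to a quadratic term. For singular fields we refer, among others, to \cite{AS23,Be24,BDPplane,BDP,GT20}.

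We are concerned here with the main theorem of Boscaggin, Dambrosio and Papini in \cite{BDP}. It provides infinitely many $T$-periodic solutions of \eqref{eq:intro} when $V$ is negative and has an at least Keplerian singularity along $N$ periodic curves $r_1,\dots,r_N$, when $c|A|\le -\kappa' V$ for some $\kappa'<1$, and when $V$, $E$ and $B$ vanish at infinity. The only proof known to us is the original one. It uses a non-smooth min-max principle from \cite{BDPplane}, together with compactness and regularity results for the associated variational inequality. It also uses theorems of Palais and of Fadell and Husseini, to find sets of large category in a loop space. Since its min-max levels are not shown to be distinct, it needs a further deformation argument, based on Ekeland's principle in a space of compact sets, for the case in which two levels coincide.

The purpose of this paper is to prove the theorem without any of these tools. The argument turns out to use only the local condition
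\begin{equation}\label{eq:Hintro}
-V(t,x)-c\,|A(t,x)|\ge \frac{\kappa}{|x-r_i(t)|}\qquad\text{for $x$ near $r_i(t)$},
\end{equation}
and it gives a sequence of $T$-periodic solutions whose actions tend to $+\infty$ (cf.\ Theorem \ref{thm:main} and Corollary \ref{cor:BDP}). In particular, the forced relativistic Kepler problem in $\RR^3$ has infinitely many $T$-periodic solutions for \emph{every} $T$-periodic forcing potential of class $C^1$. This was proved in \cite{BDPplane} in the plane, while the spatial result in \cite{BDP} asks the forcing potential to be positive and to decay with its gradient.

The proof has two ingredients. The first is an explicit family of loops on the sphere, made of $k+1$ meridians, which contains a loop of length at least $(k-1)\pi$ however it is deformed. This follows by counting the $k$ preimages of a point, with $k$ odd. Now, a path of speed at most $c$ turns around $r_1$ with angular speed at most $2c/|x-r_1|$, so by \eqref{eq:Hintro} its action controls the length of its radial projection. Thus, for large $k$, a copy of the family placed around $r_1$ cannot be deformed into a prescribed sublevel of $I$. The second ingredient is a continuous map $S$ whose fixed points are classical periodic solutions, and such that a short step from $x$ towards $Sx$ lowers the action. If there were no solutions of large action, finitely many steps would produce the forbidden deformation.

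Several of the ideas have earlier sources. The observation that the speed limit keeps paths of bounded action away from a Keplerian singularity is due to \cite{BDPplane,BDP}, and the device of shrinking a family of loops around $r_1$ is taken from \cite{BDP}. The map $S$ is a variant of the fixed point operators of Man\'asevich and Mawhin \cite{MM98} and of Bereanu and Mawhin \cite{BM08}. We use it as in the conditional gradient method of optimization \cite{FW56,MF81}. Families of broken meridians are classical cycles in the loop space of a sphere (cf.\ \cite{BS53}), and the linear relation between length and homological degree is also well known (cf.\ \cite{Gr78}); we only give a direct proof of the case we need. Finally, for singular Newtonian systems, min-max classes defined by a Brouwer degree appear in Bahri and Rabinowitz \cite{BR89}, and multiplicity under weak conditions at infinity was obtained by Majer \cite{Ma91}.

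The paper is organized as follows. Section \ref{sec2} deals with loops on the sphere (Theorem \ref{thm:top}). Section \ref{sec3} contains the main result (Theorem \ref{thm:main}) and its proof. In Section \ref{sec4} we apply it to Li\'enard-Wiechert potentials (Theorem \ref{thm:LW}) and to the Kepler problem (Theorem \ref{thm:Kepler}).

\section{A topological result}\label{sec2}

In this section we construct families of loops on the sphere which cannot be made short. We first recall what we need about the Brouwer degree (see \cite[Chapter VIII, \S 4]{Do72} or \cite[Chapter 1]{Ni01}). Let $X$ and $Y$ be compact connected oriented manifolds without boundary, of the same dimension. If $D\subset X$ is open, $F:X\to Y$ is continuous and $e\in Y\setminus F(\partial D)$, then an integer $\deg(F,D,e)$ is defined, and:
\begin{itemize}
\item[(D1)] if $\deg(F,D,e)\neq0$, then $e\in F(D)$;
\item[(D2)] $\deg(F_s,D,e)$ is constant along any homotopy $F_s$ such that $e\notin F_s(\partial D)$ for all $s$;
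\item[(D3)] if $e$ has exactly $k$ preimages in $D$, and $F$ is a local diffeomorphism near each of them, then $\deg(F,D,e)$ is a sum of $k$ terms equal to $\pm1$.
\end{itemize}

We write $\TT=\RR/\ZZ$ and regard $\Sph^1$ and $\Sph^2$ as the unit spheres of $\CC$ and of $\CC\times\RR=\RR^3$. Let $k\ge3$ be an odd integer, $n=k+1$ and $Z=(\Sph^1)^k$. For $z=(z_1,\dots,z_k)\in Z$ we put $z_0=-1$ and define $u_z:\TT\to\Sph^2$ by
\begin{equation}\label{eq:family}
u_z(t)=\big(z_l\,|\sin (n\pi t)|,\ \cos (n\pi t)\big),\qquad \frac ln\le t\le\frac{l+1}{n},\quad l=0,\dots,k.
\end{equation}
This path runs back and forth between the poles, along the meridians of longitudes $z_0,\dots,z_k$, and it closes up because $n$ is even. Clearly $|\dot u_z|=n\pi$ almost everywhere, and $z\mapsto u_z$ is continuous from $Z$ to $H^1(\TT;\RR^3)$.

\begin{Theorem}\label{thm:top}
Let $v:[0,1]\times Z\times\TT\to\Sph^2$ be continuous, with $v(0,z,\cdot)=u_z$ for every $z\in Z$. Then, for some $z\in Z$, the loop $v(1,z,\cdot)$ has length at least $(k-1)\pi$.
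\end{Theorem}

\begin{proof}
Let $\omega=\exp(\mathrm{i}\pi(k-1)/k)$ and $e_j=(\omega^j,0)\in\Sph^2$, where the index $j$ is taken modulo $k$. Since $(k-1)/2$ and $k$ are coprime, $\omega$ is a primitive $k$-th root of unity. So $e_1,\dots,e_k$ are distinct points of the equator, and none of them is $(-1,0)$, as $k$ is odd. The spherical distance between $e_j$ and $e_{j+1}$ is $(k-1)\pi/k$. Hence it is enough to find a loop $v(1,z,\cdot)$ which visits $e_1,\dots,e_k$ in this cyclic order.

Let $\Delta\subset\TT^k$ be the projection of $\{t\in\RR^k: t_1<\dots<t_k<t_1+1\}$. This set is open, and at each point of $\partial\Delta$ we have $t_j=t_{j+1}$ in $\TT$ for some $j$ modulo $k$. We set $D=Z\times\Delta$, $e=(e_1,\dots,e_k)$ and
\[
F_s:Z\times\TT^k\to(\Sph^2)^k,\qquad F_s(z,t_1,\dots,t_k)=\big(v(s,z,t_1),\dots,v(s,z,t_k)\big).
\]
Both manifolds have dimension $2k$, and we have to show that $e\in F_1(D)$. Since $e_j\ne e_{j+1}$ for all $j$, we have $e\notin F_s(\partial D)$ for all $s$. By (D1) and (D2), it remains to check that $\deg(F_0,D,e)\ne0$.

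The loop $u_z$ meets the equator only at the times $\tau_l=(l+\frac12)/n$, for $l=0,\dots,k$, and $u_z(\tau_l)=(z_l,0)$. The point $u_z(\tau_0)=(-1,0)$ is none of the $e_j$. Therefore, at a preimage of $e$ in $D$, the tuple $(t_1,\dots,t_k)$ is one of the $k$ cyclic shifts of $(\tau_1,\dots,\tau_k)$. Each shift $t_j=\tau_{l(j)}$ occurs for exactly one $z$, given by $z_{l(j)}=\omega^j$. Near such a preimage, the $j$-th component of $F_0$ is
\[
\big(z_{l(j)}|\sin(n\pi t_j)|,\ \cos(n\pi t_j)\big),
\]
so that $F_0$ is a product of $k$ systems of spherical coordinates, and hence a local diffeomorphism. By (D3), $\deg(F_0,D,e)$ is odd.
\end{proof}

\section{The main result}\label{sec3}

Absorbing the factor $q/m$ into the potentials, we study the equation
\begin{equation}\label{eq:lorentz}
\frac{d}{dt}\left(\frac{\dot{x}}{\sqrt{1-|\dot{x}|^{2}/c^{2}}}\right) =
E(t,x) + \dot x \times B(t,x),
\end{equation}
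with $E$ and $B$ as in \eqref{eq:fields}. Let $r_1,\dots,r_N:\RR\to\RR^3$, with $N\geq1$, be $T$-periodic curves of class $C^1$ such that $\|\dot r_i\|_\infty<c$, and $r_i(t)\neq r_j(t)$ for all $t$ and $i\ne j$. We set
\[
d(t,x)=\min_{1\le i\le N}|x-r_i(t)|,\qquad \Omega=\{(t,x)\in\RR\times\RR^3: d(t,x)>0\}.
\]
Solutions are meant in the classical sense: they are of class $C^2$, their graph lies in $\Omega$, and $|\dot x(t)|<c$ for every $t$.

\begin{Theorem}\label{thm:main}
Let $V:\Omega\to\RR$ and $A:\Omega\to\RR^3$ be of class $C^1$ and $T$-periodic in $t$. Suppose that
\begin{itemize}
\item[(H)] there are $\kappa,\delta>0$ such that
\[
-V(t,x)-c\,|A(t,x)|\ge\frac{\kappa}{d(t,x)}\qquad\text{whenever }0<d(t,x)<\delta.
\]
\end{itemize}
Then \eqref{eq:lorentz} has a uniformly bounded sequence of $T$-periodic solutions whose actions \eqref{eq:action} tend to $+\infty$.
\end{Theorem}

The main theorem of \cite{BDP} is a special case.

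\begin{Corollary}[{\cite[Theorem 3.1]{BDP}}]\label{cor:BDP}
Let $V:\Omega\to\RR$ and $A:\Omega\to\RR^3$ be of class $C^1$ and $T$-periodic in $t$. Suppose that
\begin{itemize}
\item[(V)] $V<0$ in $\Omega$, and there are $\kappa,\delta>0$ such that, for each $i$, we have $V(t,x)\le-\kappa/|x-r_i(t)|$ at the points of $\Omega$ with $|x-r_i(t)|<\delta$;
\item[(AV1)] $c\,|A|\le-\kappa'V$ in $\Omega$, for some $\kappa'\in(0,1)$;
\item[(AV2)] $|V|+|E|+|B|\to0$ as $|x|\to\infty$, uniformly in $t$.
\end{itemize}
Then \eqref{eq:lorentz} has infinitely many $T$-periodic solutions.
\end{Corollary}

\begin{proof}
Where $0<d<\delta$ we have $-V-c|A|\ge-(1-\kappa')V\ge(1-\kappa')\kappa/d$, so (H) holds.
\end{proof}

\begin{Remark}
Assumption (AV2) is not used. Also, since their actions diverge, the solutions in Theorem \ref{thm:main} remain infinitely many after identifying those related by a symmetry of the action, such as the time translations in an autonomous problem.
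\end{Remark}

We turn to the proof of Theorem \ref{thm:main}, starting with two reductions. First, we may assume that $c=T=1$. Indeed, it suffices to replace $x(t)$, $r_i(t)$, $V(t,x)$ and $A(t,x)$ by
\[
\frac{x(Tt)}{cT},\qquad \frac{r_i(Tt)}{cT},\qquad \frac{V(Tt,cTx)}{c^2},\qquad \frac{A(Tt,cTx)}{c}.
\]
This preserves (H), with other constants, and divides the action by $c^2T$.

Second, let $R=\max_i\|r_i\|_\infty+\delta+1$. We multiply $V$ and $A$ by a smooth function of $x$ which has compact support and equals $1$ for $|x|\le R$. From now on, $V,A,E,B$ and $I$ refer to the truncated potentials; Lemma \ref{lem:bounds}(ii) will show that this does not affect solutions of large action. Condition (H) still holds, and
\begin{equation}\label{eq:uniform}
\begin{gathered}
\text{$V,A,E,B$ are bounded and uniformly continuous}\\
\text{on $\{d\ge\rho\}$, for every $\rho>0$.}
\end{gathered}
\end{equation}

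We work in $H^1(\TT;\RR^3)$, with the norm given by $\|x\|^2=|x(0)|^2+\int_0^1|\dot x|^2\,dt$. Convergence in this norm implies uniform convergence. Let
\[
\begin{aligned}
K&=\{x\in H^1(\TT;\RR^3): |\dot x|\le1 \text{ a.e.}\},\\
M&=\{x\in K: d(t,x(t))>0\text{ for all }t\}.
\end{aligned}
\]
The set $K$ is closed and convex. With $\ell(v)=1-\sqrt{1-|v|^2}$, the action on $M$ is $I=\psi+\Phi$, where
\[
\psi(x)=\int_0^1\ell(\dot x)\,dt\in[0,1],\qquad \Phi(x)=\int_0^1\big(-V(t,x)+A(t,x)\cdot\dot x\big)\,dt.
\]
By dominated convergence, $I$ is continuous on $M$. For $b\in\RR$ we write $M^b=\{x\in M: I(x)\le b\}$, and we fix the constant
\[
C=1+\frac\kappa\delta+\sup_{\{d\ge\delta\}}\big(|V|+|A|\big).
\]
The first lemma collects all the consequences of (H) that we need.

\begin{Lemma}\label{lem:bounds}
The following properties hold:
\begin{itemize}
\item[(i)] $\displaystyle\kappa\int_0^1\frac{dt}{d(t,x(t))}\le I(x)+C$ for every $x\in M$;
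\item[(ii)] if $x\in M$ and $I(x)>C$, then $\|x\|_\infty<R$;
\item[(iii)] for every $b$ there is $\rho>0$ such that $d(t,x(t))\ge2\rho$ for all $x\in M^b$ and all $t$.
\end{itemize}
\end{Lemma}

\begin{proof}
The integrand of $\Phi$ is at least $\kappa/d-C$: this follows from (H) where $d<\delta$, and from the choice of $C$ elsewhere. This gives (i). If $I(x)>C$, then $d(t,x(t))<\delta$ for some $t$, and (ii) follows from $|\dot x|\le1$. Finally, the function $t\mapsto d(t,x(t))$ is periodic and $2$-Lipschitz. If $\mu$ is its minimum, then
\[
\int_0^1\frac{dt}{d(t,x(t))}\ge\int_0^1\frac{dt}{\mu+2t}=\frac12\log\left(1+\frac2\mu\right),
\]
so (iii) follows from (i).
\end{proof}

We now define the map $S$. The velocity corresponding to a momentum $p\in\RR^3$ is
\[
h(p)=\frac{p}{\sqrt{1+|p|^2}};
\]
that is, $h$ is the inverse of the map $\nabla\ell(v)=v/\sqrt{1-|v|^2}$, defined for $|v|<1$. For $x\in M$, let
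\[
f_x(t)=E(t,x(t))+\dot x(t)\times B(t,x(t))
\]
be the force along $x$. Among its primitives $p(t)=\xi+\int_0^tf_x$ on $[0,1]$, exactly one satisfies
\begin{equation}\label{eq:closing}
\int_0^1h(p(t))\,dt=0.
\end{equation}
Indeed, the left-hand side is the gradient of $\int_0^1\sqrt{1+|p|^2}\,dt$ with respect to $\xi\in\RR^3$, and this function of $\xi$ is strictly convex and coercive. We call this primitive $p_x$. It satisfies
\begin{equation}\label{eq:pbound}
|p_x(0)|\le\|f_x\|_\infty,
\end{equation}
since otherwise $p_x(0)\cdot p_x(t)>0$ for all $t\in[0,1]$, contrary to \eqref{eq:closing}. We set
\begin{equation}\label{eq:S}
(Sx)(t)=x(0)-\int_0^1f_x(\tau)\,d\tau+\int_0^th(p_x(\tau))\,d\tau,\qquad t\in[0,1].
\end{equation}
By \eqref{eq:closing} and $|h|<1$, this defines a map $S:M\to K$.

\begin{Lemma}\label{lem:S}
The following properties hold:
\begin{itemize}
\item[(i)] every fixed point of $S$ is a $1$-periodic solution of \eqref{eq:lorentz};
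\item[(ii)] if $x_j\in M$, and $\|x_j\|_\infty$ and $\|f_{x_j}\|_\infty$ are bounded, then $\{Sx_j\}$ has a subsequence converging in $K$;
\item[(iii)] $S$ is continuous.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) If $Sx=x$, then evaluation at $t=0$ gives $\int_0^1f_x=0$, so $p_x$ extends to a continuous periodic function. Moreover $\dot x=h(p_x)$. Hence $x$ is of class $C^1$ on $\TT$, $|\dot x|<1$, and $f_x$ is continuous. It follows that $\nabla\ell(\dot x)=p_x$ is of class $C^1$ with derivative $f_x$. Thus $x$ is of class $C^2$ and solves \eqref{eq:lorentz}.

(ii) The functions $p_{x_j}$ are equi-Lipschitz and, by \eqref{eq:pbound}, equibounded. By the Ascoli-Arzel\`a theorem they converge uniformly along a subsequence, and then so do the derivatives $h(p_{x_j})$ of $Sx_j$. As the points $(Sx_j)(0)$ are bounded, the claim follows.

(iii) If $x_j\to x$ in $M$, then the bounds in (ii) hold and $f_{x_j}\to f_x$ in $L^2$. So every uniform limit point of $\{p_{x_j}\}$ is a primitive of $f_x$ satisfying \eqref{eq:closing}, and hence equals $p_x$. Therefore $p_{x_j}\to p_x$ uniformly, and $Sx_j\to Sx$.
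\end{proof}

The next lemma shows that $Sx-x$ is a descent direction for the action, uniformly on sublevels.

\begin{Lemma}\label{lem:descent}
For every $b\in\RR$ and $\varepsilon>0$ there is $\sigma\in(0,1]$ with the following property. If $x\in M^b$ and $w=Sx-x$, then $x+sw\in M$ for all $s\in[0,\sigma]$, and
\[
I(x+\sigma w)\le I(x)-\frac\sigma2\|w\|^2+\sigma\varepsilon.
\]
\end{Lemma}

\begin{proof}
Let $\rho$ be given by Lemma \ref{lem:bounds}(iii). By \eqref{eq:uniform}, $\|f_x\|_\infty$ is bounded on $M^b$. Since $w(0)=-\int_0^1f_x$ and $|\dot w|\le2$, the same is true of $\|w\|_\infty$. Hence, for all small $s\geq0$, independently of $x\in M^b$, the graph of $y=x+sw\in K$ lies in $\{d\ge\rho\}$. In particular $y\in M$. For these $s$ we have
\[
\frac{d}{ds}\Phi(x+sw)=\int_0^1\big(-\nabla_xV\cdot w+(D_xA\,w)\cdot\dot y+A\cdot\dot w\big)\,dt=\int_0^1f_y\cdot w\,dt,
\]
where the potentials are evaluated at $(t,y(t))$. Here we integrated $A\cdot\dot w$ by parts and used the identity $(D_xA)^{\top}\dot y-D_xA\,\dot y=\dot y\times\curl_xA$. Moreover,
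\[
|f_y-f_x|\le|E(t,y)-E(t,x)|+|B(t,y)-B(t,x)|+2s|B(t,x)|.
\]
By \eqref{eq:uniform}, the right-hand side tends to $0$ as $s\to0$, uniformly in $t$ and in $x\in M^b$. So we can fix a small $\sigma\in(0,1]$, independent of $x$, such that
\begin{equation}\label{eq:Phistep}
\Phi(x+\sigma w)-\Phi(x)\le\sigma\int_0^1f_x\cdot w\,dt+\sigma\varepsilon.
\end{equation}

As for the kinetic term, the Hessian of $\ell$ is at least the identity in the open unit ball, and $\nabla\ell(h(p))=p$. Therefore
\[
\ell(h(p))-\ell(v)\le p\cdot(h(p)-v)-\tfrac12|h(p)-v|^2
\]
for $p\in\RR^3$ and $|v|<1$, and by continuity also for $|v|=1$. We take $p=p_x$ and $v=\dot x$, so that $h(p)-v=\dot w$. Using the convexity of $\psi$, we get
\begin{equation}\label{eq:psistep}
\psi(x+\sigma w)-\psi(x)\le\sigma\big(\psi(Sx)-\psi(x)\big)\le\sigma\int_0^1\left(p_x\cdot\dot w-\tfrac12|\dot w|^2\right)dt.
\end{equation}
Finally, since $\dot p_x=f_x$ and $w(1)=w(0)=-\int_0^1f_x$,
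\[
\int_0^1\big(f_x\cdot w+p_x\cdot\dot w\big)\,dt=\big(p_x(1)-p_x(0)\big)\cdot w(0)=-|w(0)|^2.
\]
The conclusion follows by adding \eqref{eq:Phistep} and \eqref{eq:psistep}.
\end{proof}

Iterating this step gives the deformation we need.

\begin{Lemma}\label{lem:deformation}
Let $a>C$, and suppose that $S$ has no fixed point $x$ with $I(x)\ge a$. Then, for every $b>a+1$, there is a continuous map $\eta:[0,1]\times M^b\to M$ such that $\eta(0,x)=x$ and $\eta(1,x)\in M^{a+1}$ for all $x\in M^b$.
\end{Lemma}

\begin{proof}
We claim that, for some $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:gap}
\|Sx-x\|^2\ge4\varepsilon\qquad\text{whenever }a\le I(x)\le b.
\end{equation}
Otherwise there are $x_j\in M$ with $a\le I(x_j)\le b$ and $\|Sx_j-x_j\|\to0$. By Lemma \ref{lem:bounds}(ii)-(iii) and \eqref{eq:uniform}, $\|x_j\|_\infty$ and $\|f_{x_j}\|_\infty$ are bounded. By Lemma \ref{lem:S}(ii), along a subsequence $Sx_j$, and hence $x_j$, converges to some $x\in K$. Lemma \ref{lem:bounds}(iii) gives $x\in M$. By continuity $Sx=x$ and $I(x)\ge a$, a contradiction.

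Let $\sigma$ be given by Lemma \ref{lem:descent}, and consider the continuous map $Px=x+\sigma(Sx-x)$ on $M^b$. If $I(x)\ge a$, then $I(Px)\le I(x)-\sigma\varepsilon$ by \eqref{eq:gap}. If $I(x)<a$, then $I(Px)<a+\sigma\varepsilon\le a+1$. In both cases
\[
I(Px)\le\max\{I(x)-\sigma\varepsilon,\ a+1\}.
\]
So $P$ maps $M^b$ into itself, and $P^\nu(M^b)\subset M^{a+1}$ for some integer $\nu\geq1$. By Lemma \ref{lem:descent}, the polygonal path with vertices $x,Px,\dots,P^\nu x$ lies in $M$. We let $\eta(\cdot,x)$ be this path, each side being run affinely in time $1/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that, for every $a>C$, the map $S$ has a fixed point $x$ with $I(x)\ge a$. Indeed, such a point solves the truncated equation by Lemma \ref{lem:S}(i), and $\|x\|_\infty<R$ by Lemma \ref{lem:bounds}(ii). So it solves the original equation, with the same action.

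Suppose that this fails for some $a>C$. Choose an odd $k\ge3$ such that
\begin{equation}\label{eq:k}
(k-1)\pi>\frac2\kappa\,(a+1+C),
\end{equation}
and let $u_z$, $z\in Z$, be the loops \eqref{eq:family}. Take $\lambda>0$ so small that $\|\dot r_1\|_\infty+\lambda(k+1)\pi\le1$, and $\lambda<|r_i(t)-r_1(t)|$ for all $t$ and $i\ne1$. Then $z\mapsto x_z=r_1+\lambda u_z$ is a continuous map from $Z$ to $M$. As $Z$ is compact, its image lies in $M^b$ for some $b>a+1$. With $\eta$ as in Lemma \ref{lem:deformation}, we apply Theorem \ref{thm:top} to
\[
v(s,z,t)=\frac{\eta(s,x_z)(t)-r_1(t)}{|\eta(s,x_z)(t)-r_1(t)|}.
\]
We obtain a path $x=\eta(1,x_z)\in M^{a+1}$ such that the loop $(x-r_1)/|x-r_1|$ has length at least $(k-1)\pi$. The speed of this loop is at most $|\dot x-\dot r_1|/|x-r_1|$. Hence, by Lemma \ref{lem:bounds}(i),
\[
(k-1)\pi\le\int_0^1\frac{|\dot x-\dot r_1|}{|x-r_1|}\,dt\le2\int_0^1\frac{dt}{d(t,x(t))}\le\frac2\kappa\,(a+1+C),
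\]
which contradicts \eqref{eq:k}.
\end{proof}

\section{Applications}\label{sec4}

Condition (H) survives, with smaller $\kappa$ and $\delta$, the addition of potentials which are bounded near the singular curves. We can therefore allow arbitrary periodic external potentials in the two applications considered in \cite[Section 4]{BDP}.

\subsection{Li\'enard-Wiechert potentials in an external field}

Let the curves $r_1,\dots,r_N$ of Section \ref{sec3} be of class $C^2$, and let them carry point charges $q_1,\dots,q_N$. We put $\beta=\max_i\|\dot r_i\|_\infty/c<1$. For $(t,x)\in\Omega$, the retarded time $t_i=t_i(t,x)$ is the solution of
\[
t_i=t-\frac1c\,|x-r_i(t_i)|.
\]
It exists and is unique by the contraction principle, and $t_i(t+T,x)=t_i(t,x)+T$. Writing $d_i=|x-r_i(t_i)|=c(t-t_i)$, we have $|r_i(t)-r_i(t_i)|\le\beta d_i$, and so
\begin{equation}\label{eq:retarded}
(1-\beta)d_i\le|x-r_i(t)|\le(1+\beta)d_i.
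\end{equation}
In particular $d_i>0$ in $\Omega$, and $t_i$ is of class $C^1$ there by the implicit function theorem. The Li\'enard-Wiechert potentials of the $i$-th charge are
\[
V_i(t,x)=\frac{q_i}{4\pi\varepsilon_0}\,\frac{1}{d_i-(x-r_i(t_i))\cdot\dot r_i(t_i)/c},\qquad A_i(t,x)=\frac{\dot r_i(t_i)}{c^2}\,V_i(t,x),
\]
with $\varepsilon_0$ the permittivity of the vacuum. The last denominator in $V_i$ lies between $(1-\beta)d_i$ and $(1+\beta)d_i$. Thus $V_i$ and $A_i$ are of class $C^1$ in $\Omega$ and $T$-periodic in $t$.

\begin{Theorem}\label{thm:LW}
Suppose that $q_i<0$ for all $i$. Let $V_0:\RR\times\RR^3\to\RR$ and $A_0:\RR\times\RR^3\to\RR^3$ be of class $C^1$ and $T$-periodic in $t$. Then equation \eqref{eq:lorentz}, with $V=\sum_{i=0}^NV_i$ and $A=\sum_{i=0}^NA_i$, has infinitely many $T$-periodic solutions.
\end{Theorem}

\begin{proof}
For $i\ge1$, the bound on the denominator and \eqref{eq:retarded} give
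\[
-V_i-c|A_i|\ge(1-\beta)|V_i|\ge\frac{|q_i|}{4\pi\varepsilon_0}\,\frac{(1-\beta)^2}{1+\beta}\,\frac1{|x-r_i(t)|}.
\]
Summing, we find $\kappa>0$ such that $-V-c|A|\ge2\kappa/d-|V_0|-c|A_0|$ in $\Omega$. Since $V_0$ and $A_0$ are bounded on $\{d\le1\}$, condition (H) holds for small $\delta$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The relativistic Kepler problem with arbitrary forcing}

Our last result concerns the equation
\begin{equation}\label{eq:kepler}
\frac{d}{dt}\left(\frac{m\dot{x}}{\sqrt{1-|\dot{x}|^{2}/c^{2}}}\right) =
- \alpha \frac{x}{|x|^3}+\nabla_x U(t,x), \qquad x \in \RR^3\setminus\{0\},
\end{equation}
where $m,\alpha>0$.

\begin{Theorem}\label{thm:Kepler}
For every $U\in C^1(\RR\times\RR^3)$ which is $T$-periodic in $t$, equation \eqref{eq:kepler} has infinitely many $T$-periodic solutions.
\end{Theorem}

\begin{proof}
We apply Theorem \ref{thm:main} with $N=1$, $r_1\equiv0$, $A\equiv0$ and $V=-(\alpha/|x|+U)/m$. Since $U$ is bounded for $|x|\le1$, condition (H) holds with $\kappa=\alpha/(2m)$ and $\delta$ small.
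\end{proof}

\end{document}
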